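\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\TTT}{\mathscr{T}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Av}{\operatorname{Av}}
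\newcommand{\rd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\red}{\mathrm{red}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\Xt}{\widetilde{X}}

\begin{document}

\title[A local criterion and a gap for the Dirichlet property]
{The Dirichlet property of algebraic dynamical systems:\\ a local criterion and an optimal gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirichlet property of a polarized dynamical system is decided by the Green current on an arbitrarily small open set meeting the Julia set, at a single archimedean place. When the property fails, we bound the failure from below, and the order of the bound is optimal. For every polarized system, a section whose divisor is not totally invariant has height at least a positive constant, independent of its degree and of its field of definition.
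\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal, projective and geometrically integral variety of dimension $n\geq 1$ over a number field $K$. An adelic $\RR$-Cartier divisor $\overline D$ on $X$ has the \emph{Dirichlet property} when $\overline D+\widehat{(s)}\geq 0$ for some $s\in\Rat(X)^\times_\RR$. On $\Spec K$, Dirichlet's unit theorem gives this property for every pseudo-effective $\overline D$, and Moriwaki \cite{Mo} asked whether the same is true on $X$. Chen and Moriwaki found counterexamples in dynamics.

Let $f:X\to X$ be a surjective endomorphism and $D$ an ample $\RR$-Cartier divisor with $f^*D=dD+(\varphi)$, where $d>1$ and $\varphi\in\Rat(X)^\times_\RR$. Let $\overline D=(D,g)$ be the canonical compactification, characterized by $f^*\overline D=d\overline D+\widehat{(\varphi)}$. It is nef \cite[Lemma~3.1]{CM1}. The following results are known.
\begin{enumerate}[(1)]
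\item The Dirichlet property fails if the preperiodic points are dense in a connected component of $X(\CC)$, or more generally if their essential support at some place contains a curve \cite[Theorems~0.1 and~3.4]{CM1}.
\item It holds if $D$ is effective and $\varphi$ lies in a finite dimensional $f^*$-stable subspace of $\Rat(X)^\times_\RR$, for instance if $f^*D=dD$ \cite[Theorem~1.1]{CM2}.
\end{enumerate}
Pineiro \cite{Pi} obtained results of the first kind for certain automorphisms. The reason for (1) is that $\overline D+\widehat{(s)}\geq0$ forces the norm of $s$ to be constant on the essential support. This suggests two questions.
\begin{quote}
Does one place always suffice to decide the Dirichlet property? When the property fails, how close to effective can $\overline D+\widehat{(s)}$ be?
\end{quote}
We answer both for every $(X,f,D)$.

For $\sigma\in K(\CC)$, let $T_\sigma$ be the curvature current of $g_\sigma$, let $\mu_\sigma=T_\sigma^n/(D^n)$, and let $J_\sigma=\Supp\mu_\sigma$ be the Julia set. We call a divisor \emph{totally invariant} if each of its geometric components $H$ satisfies $f^{-j}(H)=H$ for some $j\geq1$. We write $|D|_\RR$ for the set of effective divisors of the form $D+(s)$ with $s\in\Rat(X)^\times_\RR$.

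\begin{Theorem}[cf.\ Theorems~\ref{thm:rigid} and~\ref{thm:germ}]\label{thm:A}
For any $\sigma\in K(\CC)$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $\overline D$ has the Dirichlet property.
\item There is $D_\sigma+(s)\in|D_\sigma|_\RR$ such that $|s|_{g_\sigma}$ is constant on $J_\sigma$.
\item On some open subset of the smooth locus of $X_\sigma(\CC)$, there is a continuous function $\gamma\geq0$ with $\ddc\gamma=T_\sigma$ and $\mu_\sigma(\{\gamma=0\})>0$.
\item $|D|_\RR$ has a totally invariant member.
\end{enumerate}
\end{Theorem}

Thus the Dirichlet property can be read from the germ of $T_\sigma$ at any point of $J_\sigma$. A finite place cannot replace $\sigma$ in (b); see Example~\ref{ex:cubic}.

Our main results are quantitative. Put $\deg Z=(D^{n-1}\cdot Z)$, and let $Z_\red$ be the sum of the components of $Z$. If $E=D+(s)$ is effective and $s$ is defined over a finite extension $K'$ of $K$, put
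\[
h(E)=\frac1{[K':K]}\sum_{v\in M_{K'}\cup K'(\CC)}\log\|s\|_v,\qquad \|s\|_v=\sup|s|_{g_v}.
\]
This number is non-negative, and the Dirichlet property says that it vanishes for some $E\in|D|_\RR$.

\begin{Theorem}[cf.\ Theorem~\ref{thm:localgap}]\label{thm:B}
Assume that $\overline D$ does not have the Dirichlet property, and let $\sigma\in K(\CC)$. There is $c>0$ such that every $E=D_\sigma+(s)\in|D_\sigma|_\RR$ satisfies
\[
\log\|s\|_\sigma-\int\log|s|_{g_\sigma}\,\rd\mu_\sigma\ \geq\ \frac{c}{\deg E_\red}.
\]
Moreover, there is $C>0$ such that, for all large $m$,
\[
\frac cm\ \leq\ \inf\big\{h(E)\ \big|\ E\in|D_{\overline K}|_\RR,\ \deg E_\red\leq m\big\}\ \leq\ \frac Cm .
\]
\end{Theorem}

A gap persists when the Dirichlet property holds. Write $E=E^\inv+E'$, where $E^\inv$ collects the totally invariant components of $E$.

\begin{Theorem}\label{thm:C}
For every $(X,f,D)$ there is $c>0$ with the following property. Let $E\in|D_{\overline K}|_\RR$. If $E'=0$, then $h(E)=0$. Otherwise
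\[
h(E)\ \geq\ c\,\frac{\deg E'}{\deg E'_\red}.
\]
\end{Theorem}

The quotient on the right is the mean multiplicity of $E'$. For sections of line bundles we obtain a Kronecker type theorem with a uniform gap.

\begin{Corollary}\label{cor:D}
Let $L$ be an ample line bundle with $f^*L\simeq L^{\otimes d}$, equipped with its canonical metrics. There is $c>0$ such that, for all $N\geq1$, all finite extensions $K'/K$, and all non-zero $s\in H^0(X_{K'},L^{\otimes N})$ whose divisor is not totally invariant,
\[
\frac1{[K':K]}\sum_v\log\|s\|_v\geq c .
\]
\end{Corollary}

No lower bound tending to infinity with $N$ is possible, because $s$ and $f^*s$ have the same norms. Our constants come from compactness arguments and are not effective.

These theorems contain result (1) above. Indeed, the Dirichlet property passes to the normalization, and a totally invariant member of $|D|_\RR$ is an ample divisor with a punctured neighbourhood free of preperiodic points, by \eqref{eq:pull} below. On the analytic side, the closest earlier result is the converse of Brolin's theorem, due to Lopes \cite{Lo} and completed by Okuyama and Stawiska \cite{OS1,OS2}. It says that the equilibrium measure of a rational function $f$ is the harmonic measure with pole at $\infty$ only if $f^2$ is a polynomial. Theorem~\ref{thm:rigid} extends it to all dimensions, Theorem~\ref{thm:germ} localizes it, and Theorem~\ref{thm:localgap} makes it quantitative. For other local rigidity theorems on $\PP^1$, see \cite{DFG,JX}.

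As in Lopes's work, the difficulty is that the Julia set may lie in the zero set of a pluriharmonic function. A local potential of $T_\sigma$ vanishing on $J_\sigma$ is then not unique. In Section~\ref{sec:null} we construct a reflection $\rho$ such that $\gamma+\gamma\circ\rho$ is the same for all such potentials $\gamma$. Section~\ref{sec:branches} provides inverse branches along symmetric paths. It adapts the counting method of Briend and Duval \cite{BD} and the use of postcritical currents in \cite{DS,DNT}. Sections~\ref{sec:inv} and~\ref{sec:gap} prove the local criterion and the local gap for arbitrary complex systems. The arithmetic theorems are deduced in Section~\ref{sec:arith}, and Section~\ref{sec:ex} contains examples.

\renewcommand{\thesubsubsection}{\arabic{subsubsection}}
\subsection*{Conventions and terminology}
Places, Green functions and heights are normalized as in \cite{CM1}.

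\subsubsection{}
The triple $(X,f,D)$ is as above, over $K$ or over $\CC$. The morphism $f$ is finite of degree $d^n$. A divisor is an $\RR$-Weil divisor. We have
\[
\deg f_*Z=d^{n-1}\deg Z,\qquad \deg f^*Z=d\deg Z,
\]
and the degrees of prime divisors have a positive lower bound. Comparing degrees shows that a totally invariant $Z$ satisfies $(f^j)^*Z=d^jZ$ for some $j\geq1$.

\subsubsection{}
Let $E=D+(s)$ be effective. At each place, $|s|_g=|s|e^{-g/2}$ is continuous, and
\[
\gamma_E:=\log\|s\|-\log|s|_g\ \in[0,\infty]
\]
depends only on $E$. For $s_1=(\varphi\cdot f^*s)^{1/d}$ we have $D+(s_1)=d^{-1}f^*E$ and $|s_1|_g=(|s|_g\circ f)^{1/d}$. Hence
\begin{equation}\label{eq:pull}
\gamma_{d^{-1}f^*E}=d^{-1}\gamma_E\circ f,\qquad h(d^{-1}f^*E)=d^{-1}h(E).
\end{equation}

\subsubsection{}
Over $\CC$, put $\ddc=\frac i\pi\partial\bar\partial$ and $T=\frac12\ddc g+[D]$. This current is positive and $f^*T=dT$ \cite[Proposition~2.2.1]{CM1}. We write $T=\omega+\ddc G$, where $G$ is continuous and $\omega$ is a positive combination of Fubini--Study forms for projective embeddings of $X$. We fix a resolution $\nu:\Xt\to X$, obtained by blowing up centres over the singular locus, and regard $\Xr$ as an open subset of $\Xt$.

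We use the basic theory of currents as in \cite[Chapter~III]{De}. The probability measure $\mu=T^n/(D^n)$ integrates quasi-plurisubharmonic functions. Neither $\mu$ nor $T$ charges a proper analytic subset of a connected open set. Put
\[
\Lambda u(x)=d^{-n}\sum_{f(y)=x}u(y),
\]
counting multiplicities. From $f^*T=dT$ we get $\int\Lambda u\,\rd\mu=\int u\circ f\,\rd\mu=\int u\,\rd\mu$. As $f$ is open, $J=\Supp\mu$ satisfies $f^{-1}(J)=J$.

\subsubsection{}\label{CV:P}
Let $\PPP$ be the set of functions $u:\Xr\to[0,\infty]$ such that $G-u$ is $\omega$-plurisubharmonic. Such a function extends to $\Xt$, and $S_u:=\nu^*T-\ddc u$ is a closed positive current on $\Xt$ in the class of $\nu^*D$. A sequence $(u_i)$ in $\PPP$ with bounded infima has a subsequence converging in $L^1(\Xt)$ and almost everywhere to some $u\in\PPP$. Along this subsequence, $u\leq\liminf u_i$ everywhere. Unless $\mu$ is mentioned, ``almost everywhere'' refers to Lebesgue measure.

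For $E\in|D|_\RR$ we have $\gamma_E\in\PPP$ and $S_{\gamma_E}=[\nu^*E]$. We put
\[
\delta(E)=\int\gamma_E\,\rd\mu .
\]
By the domination principle \cite[Corollary~2.5]{BEGZ}, a $\nu^*\omega$-plurisubharmonic function which is at most $G$ $\mu$-almost everywhere is at most $G$ everywhere. Therefore
\begin{equation}\label{eq:dom}
\min_J\gamma_E=0 .
\end{equation}

\section{Null potentials and reflection}\label{sec:null}

In Sections~\ref{sec:null}--\ref{sec:gap} the base field is $\CC$. We fix a non-empty smooth affine open set $X^\circ\subset X$ over which $f$ is \'etale. Its complement $V$ is a hypersurface. Put
\[
P=\bigcup_{j\geq0}f^j(V),\qquad Q=\bigcup_{l\geq0}f^{-l}(P).
\]
These are countable unions of hypersurfaces, so they are negligible for $\mu$, for $T$ and for Lebesgue measure.

A \emph{potential} on an open set $U\subseteq\Xr$ is a continuous function $\gamma:U\to\RR$ with $\ddc\gamma=T$. We call it a \emph{null potential} if it is non-negative and vanishes on $J\cap U$.

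\begin{Lemma}\label{lem:harnack}
Let $U\subseteq\Xr$ be a connected open set meeting $J$. If non-negative potentials $\gamma_i$ on $U$ tend to $0$ in $\mu$-measure, then a subsequence converges locally uniformly to a null potential.
\end{Lemma}

\begin{proof}
We may assume that $\gamma_i\to0$ $\mu$-almost everywhere on $U$, and hence at some point. The functions $\gamma_i-\gamma_1$ are pluriharmonic and at least $-\gamma_1$. By Harnack's inequality, a subsequence converges locally uniformly. The limit of the $\gamma_i$ is a non-negative potential vanishing $\mu$-almost everywhere, so it vanishes on $J\cap U$.
\end{proof}

A \emph{ball} will be a Euclidean ball which is relatively compact in a holomorphic chart of $X^\circ$.

\begin{Definition}
A \emph{symmetric ball} is a ball $B$ with centre $x_0\in J\setminus Q$, together with an isometry $\rho$ of $B$ with $\rho^2=\mathrm{id}$, having the following property: every germ $u$ of pluriharmonic function at $x_0$ which vanishes on $J$ satisfies $u\circ\rho=-u$. For any function $u$, we write $u^\rho=u+u\circ\rho$.
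\end{Definition}

A symmetric ball remains symmetric when its radius is reduced.

\begin{Lemma}\label{lem:reflection}
Every open set $W$ meeting $J$ contains a symmetric ball.
\end{Lemma}

\begin{proof}
We may assume that $W\subseteq X^\circ$. A holomorphic germ at a point of $J\cap W$ which vanishes on $J$ is zero, because $\mu$ does not charge analytic hypersurfaces.

For $x\in J\cap W$, consider the holomorphic germs at $x$ which are real on $J$, and the complex span of their differentials at $x$. Choose $x$ so that the dimension $e\geq0$ of this span is maximal. There is a chart $U\subseteq W$ around $x$, with coordinates $(z,w)\in\CC^e\times\CC^{n-e}$, such that $z$ is real on $J\cap U$. Take $x_0\in(J\cap U)\setminus Q$, a small ball $B$ centred at $x_0$, and $\rho(z,w)=(\bar z,w)$.

Let $u$ be a pluriharmonic germ at $x_0$ vanishing on $J$, and write $u=\operatorname{Im}\phi$ with $\phi$ holomorphic. Then $\phi$ is real on $J$. By the maximality of $e$, each $\partial\phi/\partial w_j$ vanishes on $J$ near $x_0$, hence identically. So $\phi$ depends only on $z$. The holomorphic germ $\phi(z)-\overline{\phi(\bar z)}$ also vanishes on $J$, hence identically. This gives $u\circ\rho=-u$.
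\end{proof}

Let $B$ be a symmetric ball, and let $U\subseteq B$ be a connected $\rho$-stable open neighbourhood of $x_0$. Then
\begin{equation}\label{eq:sym}
\gamma_1^\rho=\gamma_2^\rho\quad\text{for any two null potentials $\gamma_1,\gamma_2$ on $U$},
\end{equation}
because $(\gamma_1-\gamma_2)^\rho$ is real analytic and vanishes near $x_0$. The next lemma is a converse.

\begin{Lemma}\label{lem:criterion}
Let $\gamma_0$ be a null potential on a symmetric ball $B$, let $u\in\PPP$, and let $l\geq0$. Assume one of the following.
\begin{enumerate}[\upshape(1)]
\item $(u\circ f^l)^\rho=d^l\gamma_0^\rho$ almost everywhere on $B$.
\item $(u\circ f^l)^\rho\geq d^l\gamma_0^\rho$ almost everywhere on $B$, and $u(f^l(x_0))=0$.
\end{enumerate}
Then $S_u=0$ on $f^l(B)\cap\Xr$.
\end{Lemma}

\begin{proof}
The function $\psi=d^l\gamma_0-u\circ f^l$ is plurisubharmonic on $B\cap f^{-l}(\Xr)$ and at most $d^l\gamma_0$. It therefore extends to a plurisubharmonic function on $B$. Since $\rho$ is an isometry, $\psi\circ\rho$ is subharmonic. In case (1) we have $\psi^\rho=0$. In case (2), the subharmonic function $\psi^\rho$ is non-positive and vanishes at $x_0$, so again $\psi^\rho=0$.

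It follows that $\Delta\psi=0$. The positive current $\ddc\psi$ has zero trace, so it is zero. As $f^l$ is finite and open, the local potentials of $S_u$ on $f^l(B)\cap\Xr$ are locally bounded, and pluriharmonic outside the branch locus of $f^l$. Hence they are pluriharmonic.
\end{proof}

\section{Inverse branches}\label{sec:branches}

This section constructs inverse branches on neighbourhoods of symmetric paths. We embed $X^\circ$ in $\CC^q\subset(\PP^1)^q$ by non-constant regular functions $\phi_1,\ldots,\phi_q$. Diameters in $X^\circ$ are measured by the maximum of the spherical distances of the coordinates.

Fix $l\geq0$ and a ball $B$ whose centre $x_0$ satisfies $f^l(x_0)\notin P$. A \emph{branch of order $k$} on a connected open set $U\subseteq B$ is a holomorphic map $\tau:U\to X$ such that
\[
f^k\circ\tau=f^l\quad\text{and}\quad f^j(\tau(U))\subseteq X^\circ\ \text{ for }0\leq j\leq k .
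\]
The map $f^k$ is \'etale along $\tau(U)$, so distinct branches of order $k$ differ at every point. If $\gamma$ is a potential near $\tau(U)$, then $d^{k-l}\gamma\circ\tau$ is a potential on $U$.

For a compact set $\Gamma\subset B$, let $\Gamma_r$ denote its open Euclidean $r$-neighbourhood.

\begin{Definition}\label{def:regular}
We say that $\Gamma$ is \emph{$l$-regular} if, for each $\epsilon\in(0,1)$, there are $r>0$ with $\Gamma_r\subseteq B$, a constant $C$, and sets $\TTT_k$ ($k\geq0$) of branches of order $k$ on $\Gamma_r$, with the following properties.
\begin{enumerate}[(a)]
\item $\#\TTT_k\geq(1-\epsilon)d^{nk}$.
\item For every reduced divisor $Z$, at most $Cd^{(n-1)k}\deg Z$ elements of $\TTT_k$ have image meeting $Z$.
\item For each fixed $\eta>0$, all but $O(d^{(n-1)k})$ elements of $\TTT_k$ have image of diameter at most $\eta$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:branches}
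The set $\{x_0\}$ is $l$-regular. If $\rho$ is an isometry of $B$, then the broken line $\Gamma(y)=[x_0,y]\cup[x_0,\rho y]$ is $l$-regular for almost every $y\in B$.
\end{Proposition}

\begin{proof}
We identify $B$ with the unit ball. For an effective divisor $Z$ with integer coefficients, let $\|Z\|$ be its Euclidean volume measure on $B$. We normalize it so that Lelong's inequality reads $\|Z\|(B(x,t))\geq t^{2n-2}$ for $x\in\Supp Z$ and $B(x,t)\subseteq B$. The total mass $\|Z\|(B)$ is $O(\deg Z)$. Put $Z_k=(f^l)^*(f^k)_*Z$. Its degree is $d^ld^{(n-1)k}\deg Z$, so
\[
R=\sum_{j\geq0}(j+2)^{4n}d^{-nj}\|V_j\|
\]
is a finite measure on $B$. Put $\epsilon(\Gamma,r)=r^{2-2n}R(\Gamma_{3r}\cap B)$.

\begin{Claim}
If $\Gamma$ is star-shaped about $x_0$ and $\liminf_{r\to0}\epsilon(\Gamma,r)=0$, then $\Gamma$ is $l$-regular.
\end{Claim}

\begin{proof}
Choose $r$ with $\Gamma_{3r}\subseteq B$ and $\epsilon(\Gamma,r)\leq\epsilon$. Put $r_j=(2+\frac1{j+1})r$, and let $b_j$ be the number of branches of order $j$ on $\Gamma_{r_{j+1}}$.

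The set $\Gamma_{r_j}$ is star-shaped, hence simply connected. For $j\geq1$, lifting the branches of order $j-1$ through $f$ therefore gives $d^nb_{j-1}$ maps $\tau$ on $\Gamma_{r_j}$. For $j=0$ we take the single map $\tau=f^l$, and we put $b_{-1}=d^{-n}$. These maps differ at every point and $f^j$ is \'etale along their images, so $\sum_\tau\tau^*V\leq V_j$.

If $\tau$ is not a branch on $\Gamma_{r_{j+1}}$, then $\tau^*V$ meets $\Gamma_{r_{j+1}}$. By Lelong's inequality its mass in $\Gamma_{r_j}$ is at least $(r_j-r_{j+1})^{2n-2}$. Thus
\[
b_j\geq d^nb_{j-1}-r^{2-2n}(j+2)^{4n}\|V_j\|(\Gamma_{3r}).
\]
Dividing by $d^{nj}$ and summing, we get $d^{-nk}b_k\geq1-\epsilon(\Gamma,r)$.

Let $\TTT_k$ consist of the restrictions to $\Gamma_r$ of the branches of order $k$ on $\Gamma_{2r}$. We have proved (a). These branches satisfy $\sum_\tau\tau^*Z\leq Z_k$. So at most $(r/2)^{2-2n}\|Z_k\|(B)$ of them have $\tau(\Gamma_{3r/2})\cap Z\neq\emptyset$, which proves (b).

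For (c), there is a finite set $A\subset\CC$ such that every holomorphic map $\Gamma_{3r/2}\to\CC\setminus A$ sends $\Gamma_r$ to a set of spherical diameter at most $\eta$. Otherwise, let $A$ increase to a dense set. The theorems of Montel and Hurwitz would give a non-constant holomorphic map to $\PP^1$ omitting a dense set, which is impossible. Now apply the preceding count to the closure $Z$ of $\bigcup_i\phi_i^{-1}(A)$.
\end{proof}

Put $\vartheta(t)=t^{2-2n}R(B\cap B(0,t))$. For each $j$, the function $t^{2-2n}\|V_j\|(B(0,t))$ is non-decreasing on $(0,1]$. It vanishes for small $t$, because $f^l(x_0)\notin P$. Hence $\vartheta$ is bounded, and $\vartheta(t)\to0$ as $t\to0$ by dominated convergence. This settles the case $\Gamma=\{x_0\}$.

For $\zeta\in B$, the set of $y\in B$ with $\operatorname{dist}(\zeta,[0,y])<3r$ has Lebesgue measure $O(\min\{1,r/|\zeta|\}^{2n-1})$. The same holds with $\rho y$ in place of $y$. By Fubini's theorem and a decomposition into dyadic shells,
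\[
\int_B\epsilon(\Gamma(y),r)\,\rd y
\leq C_1r^{2-2n}\int_B\min\Big\{1,\frac r{|\zeta|}\Big\}^{2n-1}\rd R(\zeta)
\leq C_2\sum_{i\geq0}2^{-i}\vartheta(2^ir).
\]
The right side tends to $0$ with $r$. Fatou's lemma and the claim finish the proof.
\end{proof}

We also need a standard estimate and the resulting equidistribution of preimages (cf.\ \cite{BD,DS}). We include the proofs because $X$ may be singular.

\begin{Lemma}\label{lem:CS}
Let $\chi$ be a test function on $\Xr$. Let $\beta$ and $\beta'$ be test forms on $\Xr$, of degree $2n-1$ and of bidegree $(n-1,n-1)$ respectively. Then the forms $\rd\chi\wedge(f^k)^*\beta$, $\rd^c\chi\wedge(f^k)^*\beta$ and $\ddc\chi\wedge(f^k)^*\beta'$ have total variation $O(d^{nk-k/2})$.
\end{Lemma}

\begin{proof}
Put $\omega_k=(f^k)^*\omega$. The last form is dominated by a constant multiple of $\omega\wedge\omega_k^{n-1}$, whose mass is $d^{(n-1)k}(D^n)$. For the other two, write $\beta=\alpha\wedge\omega^{n-1}$ with a test $1$-form $\alpha$. The Cauchy--Schwarz inequality bounds their total variation by a constant multiple of $(\int\omega\wedge\omega_k^{n-1})^{1/2}(\int\omega_k^n)^{1/2}$.
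\end{proof}

\begin{Corollary}\label{cor:equi}
If $\chi$ is a test function on $X^\circ$ and $x\notin P$, then $\Lambda^k\chi(x)\to\int\chi\,\rd\mu$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:CS}, $\int\Lambda^k\chi\,\rd\beta=-d^{-nk}\int\rd\chi\wedge(f^k)^*\beta\to0$. So every weak-$*$ cluster value of $(\Lambda^k\chi)$ in $L^\infty(\Xr)$ is constant. Moreover
\[
\int\Lambda^k\chi\;\omega^n=\int\chi\,\big(T-\ddc(d^{-k}G\circ f^k)\big)^n\longrightarrow\int\chi\,T^n .
\]
Thus $\Lambda^k\chi\to\int\chi\,\rd\mu$ weakly. The set $\{x\}$ is $0$-regular. By (a) and (c), for every $\epsilon$ there is a ball around $x$ on which the oscillation of $\Lambda^k\chi$ is at most $2\epsilon\sup|\chi|+o(1)$. The assertion follows.
\end{proof}

\section{Totally invariant divisors}\label{sec:inv}

Let $\Pi$ be the set of totally invariant members of $|D|_\RR$. In this section we describe $\Pi$ in terms of potentials.

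\begin{Lemma}\label{lem:finite}
There are only finitely many totally invariant prime divisors, and they lie in $P$. If an open set $U$ meets $J$, then $\Omega=\bigcup_{l\geq0}f^l(U)$ contains $X\setminus P$, and every prime divisor disjoint from $\Omega$ is totally invariant.
\end{Lemma}

\begin{proof}
A prime divisor contained in $P$ has the form $f^i(V')$ for a component $V'$ of $V$. Only finitely many of these are periodic. If $(f^j)^*H=d^jH$, then $f^j$ is ramified over $H$, so $H\subseteq P$. This proves the first assertion.

Corollary~\ref{cor:equi} gives $X\setminus P\subseteq\Omega$. Let $\mathscr H$ be the set of prime divisors disjoint from $\Omega$, and let $H\in\mathscr H$. As $f(\Omega)\subseteq\Omega$, every component of $f^{-j}(H)$ belongs to $\mathscr H$, and so lies in $P$. Hence there is a component $V'$ of $V$ with $H=f^i(V')$ for infinitely many $i$. Therefore every member of $\mathscr H$ is periodic. Since $f$ is injective on periodic prime divisors, the only component of $f^{-1}(H)$ is the predecessor of $H$ in its cycle. Repeating this around the cycle shows that $H$ is totally invariant.
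\end{proof}

Consider the quotient of $\operatorname{NS}(\Xt)_\RR$ by the span of the $\nu$-exceptional classes, and fix a norm on it. For a divisor $Z$ on $X$, let $\cl(Z)$ be the class of its strict transform in this quotient. The map $\cl$ vanishes on principal divisors. The eigenvalue computation in the next proof is that of Nakayama and Zhang \cite{NZ}.

\begin{Lemma}\label{lem:class}
\begin{enumerate}[\upshape(1)]
\item There is $C$ such that $\|\cl(Z)\|\leq C\deg Z$ for all effective $Z$.
\item If $Z$ is totally invariant and $\cl(Z)=\cl(D)$, then $Z=D+(s)$ for some $s\in\Rat(X)_\RR^\times$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose an effective exceptional divisor $F$ such that $A=\nu^*D-F$ is ample. The strict transform $\widetilde Z$ has no component in $F$, so
\[
\deg Z-(\widetilde Z\cdot A^{n-1})=\sum_{i=0}^{n-2}\big(\widetilde Z\cdot F\cdot(\nu^*D)^i\cdot A^{n-2-i}\big)\geq0 .
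\]
On $\Xt$, the norm of an effective class is bounded by a constant multiple of its $A$-degree.

(2) After replacing $f$ by an iterate, $d$ is an integer and $f^*Z=dZ$. There is a numerically trivial divisor $M$ on $\Xt$ with $\nu_*M=Z-D$. Let $\xi\in\Pic^0(\Xt)\otimes\RR$ be its class. Choose a smooth projective $Y$ and morphisms $a,b:Y\to\Xt$, with $a$ birational and $\nu b=f\nu a$. Then $\Phi=(a^*)^{-1}b^*$ is an endomorphism of $\Pic^0(\Xt)$.

The divisor $b^*M-d\,a^*M+(\varphi)$ is numerically trivial, and its push-forward to $X$ is $f^*(Z-D)-d(Z-D)+(\varphi)=0$. It vanishes by the negativity lemma. Hence $(\Phi-d)\xi=0$.

The Hermitian form $\int i\alpha\wedge\bar\alpha\wedge\nu^*\omega^{n-1}$ on $H^0(\Xt,\Omega^1)$ is positive definite. Since $\deg b=d^n$ and $b^*\nu^*D\equiv d\,a^*\nu^*D$, the operator $(a^*)^{-1}b^*$ multiplies it by $d$. So the eigenvalues of the differential of $\Phi$ have modulus $\sqrt d$. Thus $\Phi-d$ is an isogeny, and $\xi=0$.
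\end{proof}

Let $H_1,\ldots,H_p$ be the totally invariant prime divisors. By the lemma, $\Pi$ is the possibly empty polytope
\begin{equation}\label{eq:polytope}
\Pi=\Big\{\sum a_iH_i\ \Big|\ a_i\geq0,\ \sum a_i\cl(H_i)=\cl(D)\Big\}.
\end{equation}

\begin{Lemma}\label{lem:current}
Let $S$ be a closed positive current on $\Xt$ in the class of $\nu^*D$, and let $U$ be an open set meeting $J$. If $S$ vanishes on $f^l(U)\cap\Xr$ for all $l\geq0$, then $S=[E]$ on $\Xr$ for some $E\in\Pi$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, $S$ is carried by $\nu^{-1}(P)$, a countable union of proper analytic subsets. By the support theorem, $S$ is a convergent sum of positive multiples of prime divisors. Those which are not exceptional map to prime divisors disjoint from the open set $\bigcup_lf^l(U)$, hence to some of the $H_i$. So the sum is finite, and we conclude by \eqref{eq:polytope}.
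\end{proof}

\begin{Theorem}\label{thm:rigid}
For $E=D+(s)\in|D|_\RR$, the following are equivalent: $|s|_g$ is constant on $J$; $\delta(E)=0$; $E\in\Pi$.
\end{Theorem}

\begin{proof}
By \eqref{eq:dom}, each of the first two conditions means that $\gamma_E=0$ on $J$. If $E\in\Pi$, then \eqref{eq:pull} gives $\gamma_E\circ f^j=d^j\gamma_E$ for some $j\geq1$. Integrating, we get $\delta(E)=0$.

Conversely, assume that $\gamma_E=0$ on $J$. Then $J\cap\Supp E=\emptyset$, and $\gamma_E$ is a null potential on a symmetric ball $B$ disjoint from $\Supp E$. For $l\geq0$, put $Y=B\cap f^{-l}(\Supp E)$ and $U=B\setminus(Y\cup\rho Y)$. The open set $U$ is $\rho$-stable and contains $x_0$. It is connected, because $Y\cup\rho Y$ has real codimension at least two. The function $d^{-l}\gamma_E\circ f^l$ is a null potential on $U$. By \eqref{eq:sym}, condition (1) of Lemma~\ref{lem:criterion} holds with $u=\gamma_E$, for every $l$. Lemma~\ref{lem:current} gives $E\in\Pi$.
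\end{proof}

\begin{Theorem}\label{thm:germ}
Assume that there is a non-negative potential $\gamma$ on an open set $W\subseteq\Xr$ with $\mu(\{\gamma=0\})>0$. Then $\Pi\neq\emptyset$.
\end{Theorem}

\begin{proof}
We first improve the hypothesis.

\begin{Claim}
Some symmetric ball $B$ carries a bounded null potential $\gamma_0$.
\end{Claim}

\begin{proof}
We may assume that $W\subseteq X^\circ$. Choose a compact set $F\subseteq\{\gamma=0\}$ with $\mu(F)=4\epsilon>0$. By Proposition~\ref{prop:branches} with $l=0$ and $\Gamma=\{x_0\}$, a small symmetric ball $B$ carries sets $\TTT_k$ as in Definition~\ref{def:regular} for this $\epsilon$.

Given $\theta>0$, choose an open set $O$ with $F\subset O\subseteq W$ and $\mu(O\setminus F)\leq\theta$, and a test function $\chi$ on $O$ with $1_F\leq\chi\leq1$. For large $k$ we have $\Lambda^k\chi(x_0)\geq3\epsilon$, by Corollary~\ref{cor:equi}. By (a), at least $2\epsilon d^{nk}$ elements of $\TTT_k$ send $x_0$ into $\Supp\chi$. By (c), at least $\epsilon d^{nk}$ of these send $B$ into $O$.

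Their images are disjoint, and $\mu(\tau(A))=d^{-nk}\mu(A)$ for Borel sets $A\subseteq B$. So one of them satisfies $\mu(B\setminus\tau^{-1}(F))\leq\theta/\epsilon$. The function $d^k\gamma\circ\tau$ is a non-negative potential on $B$ which vanishes on $\tau^{-1}(F)$. Let $\theta\to0$, apply Lemma~\ref{lem:harnack}, and shrink $B$.
\end{proof}

Now fix a test function $\chi\geq0$ on $B$ with $\int\chi\,\rd\mu=1$. For $A>0$, put
\[
w_k=\min\{d^k\gamma_0,A\},\qquad u_k=\Lambda^k(\chi w_k).
\]
The functions $u_k$ are non-negative and uniformly bounded. Let $u^A$ be a weak-$*$ cluster value in $L^\infty(\Xr)$.

\begin{Claim}
The function $u^A$ agrees almost everywhere with an element of $\PPP$.
\end{Claim}

\begin{proof}
We have $\ddc w_k\leq d^kT$, since $d^k\gamma_0-w_k=\max\{d^k\gamma_0-A,0\}$ is plurisubharmonic. Let $\beta$ be a positive test form of bidegree $(n-1,n-1)$ on $\Xr$, and put $\beta_k=(f^k)^*\beta$. By Lemma~\ref{lem:CS},
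\begin{align*}
\int u_k\,\ddc\beta&=d^{-nk}\int\chi w_k\,\ddc\beta_k
=d^{-nk}\int w_k\,\ddc(\chi\beta_k)+O(d^{-k/2})\\
&\leq d^{-nk}\int\chi\,(f^k)^*T\wedge\beta_k+O(d^{-k/2})
=\int\Lambda^k\chi\;T\wedge\beta+O(d^{-k/2}).
\end{align*}
The measure $T\wedge\beta$ does not charge $P$. By Corollary~\ref{cor:equi}, the last integral tends to $\int T\wedge\beta$. Thus $\ddc u^A\leq T$.
\end{proof}

\begin{Claim}
If $d^l\sup_B\gamma_0^\rho\leq A$, then $(u^A\circ f^l)^\rho=d^l\gamma_0^\rho$ almost everywhere on $B$.
\end{Claim}

\begin{proof}
Let $y\in B\setminus Q$ be such that $\Gamma=\Gamma(y)$ is $l$-regular. Given $\epsilon$, take $r$ and $\TTT_k$ as in Definition~\ref{def:regular}. Let $\eta$ be smaller than the distance from $\Supp\chi$ to $X^\circ\setminus B$, and let $\tau\in\TTT_k$ have image of diameter at most $\eta$.

If this image meets $\Supp\chi$, it lies in $B$. Then $d^{k-l}\gamma_0\circ\tau$ is a null potential on $\Gamma_r$, because $f^{-1}(J)=J$. By \eqref{eq:sym},
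\[
d^k\gamma_0(\tau y)+d^k\gamma_0(\tau\rho y)=d^l\gamma_0^\rho(y)\leq A .
\]
So the truncation has no effect at these two points, and
\[
\big|(\chi w_k)(\tau y)+(\chi w_k)(\tau\rho y)-d^l\gamma_0^\rho(y)\chi(\tau y)\big|\leq A\,|\chi(\tau y)-\chi(\tau\rho y)| .
\]
This inequality is trivial if the image misses $\Supp\chi$.

The preimages of $f^l(y)$ and of $f^l(\rho y)$ which do not come from such a $\tau$ form a proportion at most $\epsilon+o(1)$. Sum over $\tau$, let $k\to\infty$, and then let $\eta\to0$ and $\epsilon\to0$. We obtain
\[
(u_k\circ f^l)^\rho(y)-d^l\gamma_0^\rho(y)\,\Lambda^k\chi(f^l(y))\longrightarrow0 .
\]
Also $\Lambda^k\chi(f^l(y))\to1$. Hence $(u_k\circ f^l)^\rho\to d^l\gamma_0^\rho$ boundedly almost everywhere. Composition with $f^l$ is weak-$*$ continuous, because $f^l$ pushes absolutely continuous measures to absolutely continuous measures. The claim follows.
\end{proof}

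By Lemma~\ref{lem:criterion}, for each $l$ the current $S_{u^A}$ vanishes on $f^l(B)\cap\Xr$ once $A$ is large. These currents lie in one cohomology class, so they have a cluster value as $A\to\infty$. Lemma~\ref{lem:current} applies to it.
\end{proof}

\section{The gap over the complex numbers}\label{sec:gap}

We now study divisors $E$ for which $\delta(E)$ is small compared with $1/\deg E_\red$.

Let $E=D+(s)\in|D|_\RR$, and put $s_1=\operatorname{Norm}_f(s^d\varphi^{-1})^{1/d^n}$. Then $D+(s_1)=d^{1-n}f_*E$. The identity $g\circ f=dg-\log|\varphi|^2$ gives $\log|s_1|_g=d\Lambda\log|s|_g$. By iteration,
\begin{equation}\label{eq:push}
E^{[k]}:=d^{-(n-1)k}(f^k)_*E\in|D|_\RR,\qquad d^k\Lambda^k\gamma_E=\gamma_{E^{[k]}}+\text{constant}.
\end{equation}

\begin{Proposition}\label{prop:escape}
Let $E_i\in|D|_\RR$, and let $k_i\geq0$ be integers such that
\[
d^{k_i}\delta(E_i)\to0\quad\text{and}\quad d^{-k_i}\deg(E_i)_\red\to0 .
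\]
Then a subsequence of the divisors $E_i^{[k_i]}$ converges, as currents on $\Xr$, to an element of $\Pi$.
\end{Proposition}

\begin{proof}
By \eqref{eq:push}, the functions $u_i=d^{k_i}\Lambda^{k_i}\gamma_{E_i}$ belong to $\PPP$, and $\int u_i\,\rd\mu=d^{k_i}\delta(E_i)\to0$. We may assume that they converge to $u\in\PPP$ as in Conventions and terminology~\ref{CV:P}. Fatou's lemma gives $\int u\,\rd\mu=0$. As $u$ is lower semicontinuous, it vanishes on $J\cap\Xr$. The divisors $E_i^{[k_i]}$ converge to $S_u$ on $\Xr$. Fix a symmetric ball $B$.

\begin{Claim}
Let $\Gamma\subset B$ be a connected $l$-regular set containing $x_0$, and let $\epsilon\in(0,1)$. For some $r>0$, there is a null potential $\gamma$ on $\Gamma_r$ such that $(1-\epsilon)d^l\gamma\leq u\circ f^l$ at every point of $\Gamma_r$.
\end{Claim}

\begin{proof}
Take $r$ and $\TTT_k$ as in Definition~\ref{def:regular}. In particular $f^l(\Gamma_r)\subseteq X^\circ$. By (a), (b) and the assumption on the degrees, at least $(1-\epsilon-o(1))d^{nk_i}$ elements $\tau$ of $\TTT_{k_i}$ have image disjoint from $\Supp E_i$. Let $\gamma_i$ be the mean of the functions $d^{k_i-l}\gamma_{E_i}\circ\tau$ over these $\tau$. It is a non-negative potential on $\Gamma_r$. Since $\gamma_{E_i}\geq0$, discarding the other preimages gives
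\[
(1-\epsilon-o(1))\,d^l\gamma_i\leq u_i\circ f^l .
\]
The $\mu$-integral of the right side tends to $0$. By Lemma~\ref{lem:harnack}, a subsequence of $(\gamma_i)$ converges to a null potential $\gamma$, and the required inequality holds almost everywhere. It then holds everywhere, because $u\circ f^l-d^l\gamma$ is superharmonic and $\gamma$ is continuous.
\end{proof}

Apply the claim with $l=0$ and $\Gamma=\{x_0\}$. After shrinking $B$, we obtain a null potential $\gamma_0$ on $B$.

Now let $l\geq0$. For almost every $y\in B$, Proposition~\ref{prop:branches} allows us to apply the claim to $\Gamma(y)$. The set $\Gamma(y)_r$ is connected and $\rho$-stable, so \eqref{eq:sym} gives
\[
(u\circ f^l)^\rho(y)\geq(1-\epsilon)d^l\gamma^\rho(y)=(1-\epsilon)d^l\gamma_0^\rho(y).
\]
As $\epsilon$ is arbitrary, condition (2) of Lemma~\ref{lem:criterion} holds for every $l$. Lemma~\ref{lem:current} finishes the proof.
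\end{proof}

The integers $k_i$ will be chosen as follows. Suppose that $m_i$ is bounded below by a positive number, that $\delta_i\geq0$, and that $m_i\delta_i\to0$. Take $R_i\to\infty$ with $R_im_i\geq1$ and $R_im_i\delta_i\to0$, and define $k_i$ by $R_im_i\leq d^{k_i}<dR_im_i$. Then
\begin{equation}\label{eq:scale}
d^{k_i}\delta_i\to0\quad\text{and}\quad d^{-k_i}m_i\to0 .
\end{equation}

\begin{Theorem}\label{thm:localgap}
If $\Pi=\emptyset$, there is $c>0$ such that $\delta(E)\deg E_\red\geq c$ for all $E\in|D|_\RR$.
\end{Theorem}

\begin{proof}
Otherwise \eqref{eq:scale} and Proposition~\ref{prop:escape} produce an element of $\Pi$.
\end{proof}

When $\Pi\neq\emptyset$, the part $E'$ of $E$ may have very small degree. The next lemma rescales it.

\begin{Lemma}\label{lem:rescale}
Assume that $\Pi\neq\emptyset$. There is $b>0$ with the following property. For every $E\in|D|_\RR$ with $t=\deg E'>0$, there is $\widetilde E\in|D|_\RR$ such that
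\[
\widetilde E{}'=(b/t)E'\quad\text{and}\quad\delta(\widetilde E)=(b/t)\,\delta(E).
\]
\end{Lemma}

\begin{proof}
Fix $E_*$ in the relative interior of $\Pi$. Its support contains that of every element of $\Pi$. By Lemma~\ref{lem:class},
\[
\|\cl(E^\inv)-\cl(D)\|=\|\cl(E')\|\leq Ct .
\]
Hoffman's theorem \cite{Ho} states that the distance to a non-empty polyhedron is at most a constant times the largest violation of its defining linear conditions. Applied to \eqref{eq:polytope}, it gives $E_0\in\Pi$ such that the coefficients of $E^\inv-E_0$ are at most $C_1t$ in absolute value, with $C_1$ independent of $E$. Negative coefficients occur only along $\Supp E_*$. Choose $b$ so that $bC_1$ is at most the least non-zero coefficient of $E_*$. Then
\[
\widetilde E=E_*+(b/t)(E-E_0)
\]
belongs to $|D|_\RR$, and $\widetilde E{}'=(b/t)E'$.

Outside $\Supp E_*$, the function $\gamma_{\widetilde E}$ differs from $\gamma_{E_*}+(b/t)(\gamma_E-\gamma_{E_0})$ by a constant. On $J$ the latter function equals $(b/t)\gamma_E$, by Theorem~\ref{thm:rigid}. The constant is zero by \eqref{eq:dom}.
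\end{proof}

\section{Heights and the Dirichlet property}\label{sec:arith}

We return to the number field $K$. We fix $\sigma\in K(\CC)$ and apply the preceding sections to $X_\sigma$, choosing $X^\circ$ over $K$. By Lemma~\ref{lem:finite}, the totally invariant prime divisors are defined over $\overline K$. Their union $H$ is stable under the Galois group, so it is defined over $K$.

For objects defined over a finite extension $K'$ of $K$, let $\Av_\iota$ denote the mean over the embeddings $\iota:K'\to\CC$ extending $\sigma$. For a cycle $Y$ of dimension $e$, let $\hat h(Y)$ be the intersection number of $\overline D{}^{e+1}$ on $Y$, divided by $[K':K]$. It is linear in $Y$, and non-negative for effective $Y$ because $\overline D$ is nef. The projection formula gives $\hat h(f_*Y)=d^{e+1}\hat h(Y)$. In particular $\hat h(X)=0$.

Let $F=D+(s)$ be effective, and let $Y$ be a geometrically integral subvariety of dimension $e$ not contained in $\Supp F$. The induction formula for heights \cite{CLT}, \cite[Proposition~6.2.1]{CM1} reads
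\[
\hat h(Y)=\hat h(F\cdot Y)-\frac1{[K':K]}\sum_v\int_{Y_v^{\mathrm{an}}}\log|s|_{g_v}\;c_1(\overline D)_v^e .
\]
Each measure $c_1(\overline D)_v^e$ is positive, of mass $(D^e\cdot Y)$. Since $\gamma_F\geq0$ at every place, we obtain
\begin{equation}\label{eq:induction}
\hat h(F\cdot Y)+\Av_\iota\int_{Y_\iota}\gamma_{F_\iota}\,T^e\ \leq\ \hat h(Y)+(D^e\cdot Y)\,h(F).
\end{equation}
The case $Y=X$ shows that every $E\in|D_{\overline K}|_\RR$ satisfies
\begin{equation}\label{eq:compare}
0\leq\Av_\iota\delta(E_\iota)\leq h(E)\quad\text{and}\quad\hat h(E)\leq(D^n)\,h(E).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\overline D+\widehat{(s)}\geq0$, then $E=D+(s)$ has $h(E)\leq0$. So $\delta(E_\sigma)=0$ by \eqref{eq:compare}, and (a) implies (b). If $E$ is as in (b), then $\gamma_E=0$ on $J$ by \eqref{eq:dom}, and its restriction to $\Xr\setminus\Supp E$ satisfies (c).

Assume (c). Theorem~\ref{thm:germ} gives $E\in\Pi$, and $E$ is defined over $\overline K$. The divisor class group of $X_{\overline K}$ injects into that of $X_\CC$, and this remains true after tensoring with $\RR$. Hence $E=D+(s)$ with $s$ defined over a finite Galois extension of $K$. The mean of the Galois conjugates of $E$ is a totally invariant member of $|D|_\RR$. This gives (d).

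If $E=D+(s)\in|D|_\RR$ is totally invariant, then $h(E)=0$ by \eqref{eq:pull}. By Dirichlet's unit theorem, in the form of \cite[Proposition~5.2.1]{CM1}, there is $a\in K^\times_\RR$ with $\|as\|_v=1$ for all $v$. This gives (a), as does \cite[Theorem~1.1]{CM2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have $\Pi=\emptyset$ by Theorems~\ref{thm:A} and~\ref{thm:rigid}. The first inequality is then Theorem~\ref{thm:localgap}. With \eqref{eq:compare} it gives $h(E)\geq c/\deg E_\red$.

For the upper bound, fix $E_0\in|D|_\RR$. The divisor $d^{-k}(f^k)^*E_0$ has height $d^{-k}h(E_0)$, and its support has degree at most $d^k\deg(E_0)_\red$. Take the largest $k$ for which this last number is at most $m$.
\end{proof}

For Theorem~\ref{thm:C} we need a Liouville inequality, which keeps divisors of bounded height away from $H$.

\begin{Lemma}\label{lem:liouville}
There are a constant $C$ and a continuous function $\lambda:X_\sigma(\CC)\to[0,\infty]$, infinite on $H$, such that every effective divisor $Z$ on $X_{\overline K}$ without totally invariant components satisfies
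\[
\Av_\iota\int_{Z_\iota}\lambda\,T^{n-1}\leq\hat h(Z)+C\deg Z .
\]
\end{Lemma}

\begin{proof}
As $D$ is ample, there are $F_1,\ldots,F_r\in|D|_\RR$, defined over $K$, whose supports have intersection $H$. Put $\lambda=\min_j\gamma_{F_{j,\sigma}}$ and $C=\max_jh(F_j)$. By linearity we may assume that $Z$ is prime. Then $Z\not\subseteq\Supp F_j$ for some $j$, and \eqref{eq:induction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $E'=0$, then $h(E)=0$ by \eqref{eq:pull}. Suppose that the second assertion is false. Then there are $E_i\in|D_{\overline K}|_\RR$ such that
\[
t_i=\deg E_i'>0,\qquad m_i=\deg(E_i')_\red,\qquad m_i\,h(E_i)/t_i\to0 .
\]
By \eqref{eq:scale}, we can choose $k_i$ with $d^{k_i}h(E_i)/t_i\to0$ and $d^{-k_i}m_i\to0$. Put
\[
Z_i=t_i^{-1}d^{-(n-1)k_i}(f^{k_i})_*E_i' .
\]
This effective divisor has degree $1$ and no totally invariant component. By \eqref{eq:compare},
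\[
\hat h(Z_i)=d^{k_i}\hat h(E_i')/t_i\leq(D^n)\,d^{k_i}h(E_i)/t_i\longrightarrow0 .
\]
By \eqref{eq:compare}, Lemma~\ref{lem:liouville} and Markov's inequality, for each $i$ there is one embedding $\iota$ for which both
\begin{equation}\label{eq:markov}
\delta(E_{i,\iota})\leq3h(E_i)\quad\text{and}\quad\int_{Z_{i,\iota}}\lambda\,T^{n-1}\leq C_1,
\end{equation}
with $C_1$ independent of $i$. We use it to regard $E_i$ and $Z_i$ as divisors on $X_\sigma$.

We have $\deg(E_i)_\red\leq m_i+\deg H=O(m_i)$ and $t_i\leq(D^n)$. Hence $\delta(E_i)\deg(E_i)_\red\to0$, and $\Pi\neq\emptyset$ by Theorem~\ref{thm:localgap}. Let $\widetilde E_i$ be given by Lemma~\ref{lem:rescale}. Then $\deg(\widetilde E_i)_\red=O(m_i)$ and $\delta(\widetilde E_i)\leq3b\,h(E_i)/t_i$, so Proposition~\ref{prop:escape} applies. After extracting a subsequence,
\[
\widetilde E_i^{[k_i]}=bZ_i+I_i\longrightarrow E_\infty\in\Pi\quad\text{on }\Xr .
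\]
Here $I_i$ is effective, supported on $H$, and of degree $(D^n)-b$. We may assume that its coefficients converge. Then $Z_i$ converges on $\Xr$ to an effective divisor $Z_\infty$ which is supported on $H$ and has degree $1$.

Since $T$ has continuous potentials, $[Z_i]\wedge T^{n-1}\to[Z_\infty]\wedge T^{n-1}$ weakly on $\Xr$. The limit has mass $1$, because the measure $T^{n-1}$ on a prime divisor does not charge its intersection with the singular locus of $X$. The limit is carried by $H$, where $\lambda=\infty$. Therefore $\int_{Z_i}\lambda\,T^{n-1}\to\infty$, which contradicts \eqref{eq:markov}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Take for $D$ a divisor of $L$, and put $E=\operatorname{div}(s)/N$. The quantity to be bounded is $Nh(E)$, and every non-zero coefficient of $E'$ is at least $1/N$.
\end{proof}

\section{Examples}\label{sec:ex}

The examples below relate the theorems to earlier work and show that their hypotheses are needed.

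\begin{Example}[Projective spaces]
Let $X=\PP^n_K$. The Dirichlet property holds exactly when $f$ has a totally invariant hypersurface. For every other $f$, Theorem~\ref{thm:B} gives $c>0$ such that
\[
\sup|s|_{g_\sigma}\geq e^{c}\exp\int\log|s|_{g_\sigma}\,\rd\mu_\sigma
\]
for all non-zero complex homogeneous polynomials $s$ of positive degree.

For $n=1$, this covers every $f$ whose second iterate is not conjugate to a polynomial over $\overline K$. By contrast, the preperiodic points are dense only when $J_\sigma$ is the whole sphere. When $E$ is a single point, the condition $\delta(E)=0$ says that $\mu_\sigma$ is the harmonic measure with pole $E$. In this case Theorem~\ref{thm:rigid} is the theorem of \cite{Lo,OS2}.
\end{Example}

\begin{Example}[Finite places]\label{ex:cubic}
Let $f(z)=z^2+1/z$ on $\PP^1_\QQ$ and $D=[\infty]$. This map has degree $3$ and four simple critical points. So it has no totally invariant point, and the Dirichlet property fails. However, its lift $(x^3+y^3,xy^2)$ has good reduction at every prime. At each finite place the canonical measure is therefore the Dirac mass at the Gauss point, and the analogue of condition (b) of Theorem~\ref{thm:A} holds.

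The same map gives a negative answer to \cite[Question~7.4]{CM1}. At every place $v$, the finite preperiodic points satisfy $|z|_v<2$. By \cite[Proposition~6.4.1]{CM1} and its proof, the asymptotic maximal slope of $\overline D$ is zero, and the support of the associated functional omits $\infty$. That support thus contains no algebraic curve, at any place.
\end{Example}

\begin{Example}[Power maps]
Let $f(z)=z^d$, $D=[\infty]$ and $s=1+\epsilon z$ with $0<\epsilon<1$. The divisor $E=D+(s)$ is a single point which is not totally invariant, and $\delta(E)=\log(1+\epsilon)$. So $h(E)$ cannot be replaced by $\delta(E_\sigma)$ in Theorem~\ref{thm:C}.
\end{Example}

We do not know how the constant in Corollary~\ref{cor:D} depends on $f$.

\begin{Question}
For $X=\PP^n_K$, can one take $c=c_0(n,d)\,[K:\QQ]$ in Corollary~\ref{cor:D}, with $c_0(n,d)>0$ independent of $f$ and $K$?
\end{Question}

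\end{document}
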